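\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\hg}{{\widehat{\mathfrak g}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{\mathsf b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

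\begin{document}

\title{Lie Superalgebras Graded by the Root Systems of Cartan Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field of characteristic zero, we classify the Lie superalgebras graded by the root systems of $W(n)$, $S(n)$ and $\widetilde S(n)$ and, up to central isogeny, those graded by the root system of $H(n)$.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra which contains a split simple Lie algebra $\frg$, and has no roots other than those of $\frg$, is governed by an algebra of coordinates. Berman and Moody \cite{BM} made this principle into a classification problem, which was solved for the reduced root systems in \cite{BM}, \cite{BZ} and \cite{N}. The resulting recognition theorems identify an algebra, with no assumption on its dimension, from one subalgebra and a list of weights.

The same problem can be posed for every finite-dimensional simple Lie superalgebra. By Kac's theorem \cite{K}, over an algebraically closed field of characteristic zero such a superalgebra is classical or belongs to one of the four series of Cartan type:
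\[
W(n)\ (n\ge3),\quad S(n)\ (n\ge4),\quad \widetilde S(n)\ (n\ge4\text{ even}),\quad H(n)\ (n\ge5).\tag{$*$}
\]
Let $\frg$ be the split form of one of these over a field $\F$ of characteristic zero. Let $\Delta$ be its set of roots relative to a split Cartan subalgebra $\frh$ of its reductive component $\frg_0$. We will see in Section 2 that $\frg_0$ lifts to the universal central extension $\hg$ of $\frg$. The definition used for classical superalgebras in \cite{MZ} and \cite{BEM} therefore carries over.

\begin{definition}\label{def}
A Lie superalgebra $L$ over $\F$ is \emph{$\Delta$-graded} if
\begin{enumerate}
\item there is a nonzero homomorphism $\iota:\hg\to L$;
\item $L=\bigoplus_{\alpha\in\Delta\cup\{0\}}L_\alpha$, where $L_\alpha$ is the $\alpha$-weight space for $\iota(\frh)$; and
\item $L_0=\sum_{\alpha\in\Delta}[L_\alpha,L_{-\alpha}]$.
\end{enumerate}
\end{definition}

For the basic classical superalgebras, the $\Delta$-graded Lie superalgebras were found by Benkart and Elduque \cite{BE1,BE2,BE3} and by Benkart, Elduque and Mart\'{\i}nez \cite{BEM}. The series P and Q were studied by Mart\'{\i}nez and Zelmanov \cite{MZ}. A wider notion of root grading, adapted to extended affine Lie superalgebras, appears in \cite{Y}. To our knowledge, the literature contains no classification for the series $(*)$. For the first three series the root system is not even symmetric, and for the last three $L$ need not be a completely reducible $\hg$-module.

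This paper solves the problem for all the superalgebras in $(*)$. The $W(n)$-graded Lie superalgebras are the current superalgebras $W(n)\otimes A$ (Theorem \ref{thW}). The main part of the work concerns $S(n)$ and $\widetilde S(n)$. There the coordinates form an arbitrary Lie--Rinehart superalgebra with a divergence, and we also construct the universal central extensions (Theorem \ref{thS}). Finally, the $H(n)$-graded Lie superalgebras are coordinatized by contact superalgebras (Theorem \ref{thH}).

\begin{remark}
Mart\'{\i}nez, Zelmanov and Zhang \cite{MZZ} define superconformal algebras $S(\delta,n)$ and $K(A:n)$ over arbitrary coefficient rings, record their root decompositions, and study finite presentability. Our models for $H(n)$ are theirs. Our models for $S(n)$ extend theirs from $\Der A$ to any Lie--Rinehart superalgebra. What is proved here is that the root decomposition forces these constructions.

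In the Hamiltonian case, the modules of Lemma \ref{top} correspond to bimodules over Kantor's Jordan superalgebras. The irreducible bimodules are described in \cite{FS} and the finite-dimensional ones in \cite{KS}. A related coordinatization theorem for Poisson superalgebras is \cite[Thm.~4.1]{SU}. Our proofs do not use these three papers.
\end{remark}

Throughout, $\Hom$ includes odd maps, and modules are identified up to parity. We often write $xa$ for $x\otimes a$. Formulas are written for even elements of the coordinate spaces. The general formulas follow by the sign rule, that is, by extending scalars to a Grassmann algebra.

\section{Universal central extensions}

We first fix notation; see \cite[Ch.~3]{K} for the facts recalled here. Let $\La=\bigoplus_k\La^k$ be the Grassmann algebra on a space $V$ with basis $\xi_1,\dots,\xi_n$, and put $\Theta=\xi_1\cdots\xi_n$. Then
\[
W=W(n)=\Der\La=\bigoplus_{k\ge-1}W_k,\qquad W_k=\sum_i\La^{k+1}\partial_i,\qquad W_0=\mathfrak{gl}(V).
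\]
For $\frg=W$ we put $\frg_k=W_k$. With $\ep_I=\sum_{i\in I}\ep_i$, the roots are the $\ep_I-\ep_j$ with $j\notin I$ and the $\ep_I$ with $0<|I|<n$.

Let $t=0$, or let $t=1$ with $n$ even. For $X=\sum f_i\partial_i$ set
\[
\dv X=\sum(-1)^{|f_i|}\partial_if_i+tX(\Theta).
\]
This is a $1$-cocycle $W\to\La$, and $\dv(fX)=f\dv X+(-1)^{|f||X|}X(f)$. Its kernel $\frg$ is $S(n)$ if $t=0$ and $\widetilde S(n)$ if $t=1$. Its image is
\[
\La^\circ=\F(1-t\Theta)\oplus\La^1\oplus\dots\oplus\La^{n-1}.
\]
We have $\frg=\frg_{-1}\oplus\dots\oplus\frg_{n-2}$, where $\frg_{-1}\cong V^*$ is spanned by the $(1-t\Theta)\partial_i$. For $0\le k\le n-2$, the space $\frg_k=\frg\cap W_k=[\frg_1,\frg_{k-1}]$ is the irreducible module for $\frg_0=\mathfrak{sl}(V)$ of highest weight $\ep_1+\dots+\ep_{k+1}-\ep_n$. As a module over $\bigoplus_{k\ge0}\frg_k$, the superalgebra $\frg$ is graded and does not depend on $t$. Weights are now integer vectors modulo $(1,\dots,1)$, and
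\begin{equation}\label{Sroots}
\parbox{0.8\textwidth}{$\lambda\in\Delta\cup\{0\}$ if and only if either $\max\lambda_i-\min\lambda_i\le1$, or this difference is $2$ and the minimum is attained only once.}
\end{equation}

For $H(n)$, choose a basis $p_1,q_1,\dots,p_r,q_r$ of $V$, with one more vector $w$ if $n$ is odd. Give $\La$ the Poisson bracket whose nonzero values on this basis are $\{p_i,q_i\}=\{q_i,p_i\}=1=\{w,w\}$. Then $H(n)=\La^{<n}/\F$ and $\frg_0=\La^2\cong\mathfrak{so}(V)$. The elements $h_i=p_iq_i$ span $\frh$, with $\{h_i,p_i\}=p_i$ and $\{h_i,q_i\}=-q_i$. Here $\Delta\cup\{0\}=\{0,\pm1\}^r$.

\begin{lemma}[cf. \cite{FL}]
The superalgebras $W(n)$, $S(n)$ and $\widetilde S(n)$ in $(*)$ are centrally closed. The universal central extension of $H(n)$ is $\La^{<n}$.
\end{lemma}

\begin{proof}
Every $2$-cocycle is cohomologous to a $\frg_0$-invariant one, and there is no nonzero invariant skew form on $\frg_0$. For $S(n)$ and $\widetilde S(n)$, no other two components are dual to each other. For $W(n)$ there remains a single pairing of $W_{-1}$ with $W_1$, and it is the coboundary of the trace on $W_0$.

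On $H(n)$, the coefficient of $\Theta$ in $fg$ is a nondegenerate invariant form. So $H^2(\frg,\F)$ is the space of skew derivations modulo inner ones. By \cite[Prop.~5.1.2]{K}, the outer derivations are spanned by $\{\Theta,\cdot\}$ and the degree derivation. The latter is not skew, as $n\ne4$. Thus $\dim H^2(\frg,\F)\le1$, and the perfect central extension $\La^{<n}$ is universal.
\end{proof}

Two perfect Lie superalgebras are \emph{centrally isogenous} if they are isomorphic modulo their centers. A $\Delta$-graded $L$ is perfect. By \cite[Lemma 2.4]{BEM}, its universal central extension inherits conditions (2) and (3) of Definition \ref{def}, and the covering map is bijective on root spaces. The map $\iota$ lifts as well. Hence every Lie superalgebra centrally isogenous to $L$ is $\Delta$-graded.

\section{Root spaces and tensor fields}

Let $\cC$ be the category of $\hg$-modules on which $\frh$ acts diagonally with weights in $\Delta\cup\{0\}$. Put $\frs=[\frg_0,\frg_0]$, a simple Lie algebra of rank at least $2$. Root vectors act nilpotently on each $M\in\cC$, so $M$ is a sum of finite-dimensional irreducible $\frs$-modules. Write $M=M^\sharp\oplus M^\frs$, where $M^\sharp$ is the sum of the nontrivial ones. It contains the \emph{root spaces} $M_\alpha$, $\alpha\in\Delta$.

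Since $\hg$ is generated by root vectors, it acts trivially on a module whose root spaces vanish. A morphism $M\to N$ which is bijective on root spaces restricts to a bijection $M^\sharp\to N^\sharp$.

The next lemma adapts the method of Jordan systems and supersystems from \cite[Sec.~1]{BZ} and \cite[Sec.~3]{BEM}.

\begin{lemma}\label{compare}
Let $K$ and $L$ be $\Delta$-graded, and let $\psi:K_\alpha\to L_\alpha$, $\alpha\in\Delta$, be even linear bijections. Suppose that $\psi[x,y]=[\psi x,\psi y]$ for $x\in K_\alpha$, $y\in K_\beta$ whenever $\alpha,\beta,\alpha+\beta\in\Delta$. Then $K$ and $L$ are centrally isogenous.
\end{lemma}

\begin{proof}
Let $G_\alpha\subseteq K\oplus L$ be the graph of $\psi$ on $K_\alpha$. Given $\gamma\in\Delta$, there is a root $\beta$ of $\frs$ with $\gamma(\beta^\vee)>0$ which is not proportional to $\gamma$. By $\mathfrak{sl}_2$-theory $K_\gamma=[K_\beta,K_{\gamma-\beta}]$, and so
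\begin{equation}\label{split}
G_\gamma=[G_\beta,G_{\gamma-\beta}],\qquad \beta,\ \gamma-\beta\notin\{0,\pm\gamma\}.
\end{equation}
By the Jacobi identity, $[G_\alpha,G_{-\alpha}]$ normalizes $G_\gamma$ for $\gamma\ne\pm\alpha$. By \eqref{split} it then does so for $\gamma=\pm\alpha$ too. Hence $G=\sum G_\alpha+\sum[G_\alpha,G_{-\alpha}]$ is a perfect subalgebra which projects onto $K$ and $L$. Both kernels are ideals of weight zero. They commute with every $G_\alpha$, and so they are central.
\end{proof}

For the first three series put $\frg_+=\bigoplus_{k\ge1}\frg_k$. We use the tensor field modules $T(R)=\La\otimes R$ of Bernstein and Leites \cite{BL}, where $R$ is a $\mathfrak{gl}(V)$-module. For $R=\F$, $V^*$, $V$, $\Sym^2V$ these are $\La$, $W$, and the spaces of differential forms $\Omega^1$, $\Omega^2$. They are coinduced from $\frg_0\oplus\frg_+$. In other words, evaluation at $\xi=0$ gives
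\begin{equation}\label{frob}
\Hom_\frg(M,T(R))\cong\Hom_{\frg_0}(M/\frg_+M,R).
\end{equation}
By the Poincar\'e lemma, the closed $1$-forms make up the submodule $\mathrm d\La\cong\La/\F$.

\section{$W(n)$-graded Lie superalgebras}

In this section $\frg=W(n)$ with $n\ge3$.

\begin{lemma}\label{Wtriv}
If $M\in\cC$ and $M_{-\ep_n}=0$, then $\frg$ acts trivially on $M$.
\end{lemma}

\begin{proof}
Consider the eigenspace of $\xi_n\partial_n$ for the eigenvalue $c=\pm1$. On it, the operators $\partial_i$ and $\xi_i\xi_n\partial_n$, $i<n$, satisfy the relations of a split Clifford algebra. So if it is nonzero, it contains two weights $\lambda$ and $\lambda+\ep_1+\dots+\ep_{n-1}$. For $c=-1$ this forces $\lambda=-\ep_n$, which is excluded. By Weyl group symmetry, no weight of $M$ has a negative coordinate. For $c=1$ we now obtain the weight $\ep_1+\dots+\ep_n\notin\Delta$. Thus all weights are zero.
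\end{proof}

\begin{lemma}\label{Whom}
$\Hom_\frg(\frg\otimes\frg,\F)=0$, and $\Hom_\frg(\frg\otimes\frg,\frg)$ is spanned by the bracket.
\end{lemma}

\begin{proof}
The simple module $\frg$ is not self-dual, since $\ep_1+\ep_2$ is a root and its negative is not. By \eqref{frob}, a map to $\frg$ is determined by a $(\frg_0\oplus\frg_+)$-map $\beta:\frg\otimes\frg\to V^*$. As $\frg_{-1}$ generates $\frg$ over $\frg_+$, the map $\beta$ is determined by its restriction to $\frg_{-1}\otimes\frg_0$. There it has the form $\beta(\partial_i,Y)=\lambda[\partial_i,Y]+\mu\tr(Y)\partial_i$. The element $X=\xi_1\xi_2\partial_1$ satisfies $[X,\partial_3]=0$ and $[X,\partial_2]=-\xi_1\partial_1$. Hence $\beta(\partial_3,\xi_1\partial_1)=0$, and $\mu=0$.
\end{proof}

\begin{theorem}\label{thW}
For $n\ge3$, the $W(n)$-graded Lie superalgebras are exactly the superalgebras $W(n)\otimes A$, where $A\neq0$ is a unital, associative, supercommutative superalgebra.
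\end{theorem}

\begin{proof}
These superalgebras are clearly $W(n)$-graded. Conversely, let $L$ be $W(n)$-graded, and write $L=\bigoplus_{k\ge-1}L(k)$ according to the eigenvalues of $z=\sum\xi_i\partial_i$. The weights of $L(-1)$ are the $-\ep_j$, so $L(-1)=V^*\otimes A$ for a superspace $A$. By \eqref{frob}, the projection onto $L(-1)$ yields a module map $\Phi:L\to W\otimes A$. Its kernel is a trivial module by Lemma \ref{Wtriv}.

The submodule $N=U(\frg_+)L(-1)$ maps onto $W\otimes A$, and $N(0)=\frg_1L(-1)$. Since $(\frg_1\otimes V^*)^\frs$ is one-dimensional, $N(0)^\frs$ consists of the elements $\sum_i(\xi_iz).(\partial_ia)$ with $a\in A$. Such an element maps to $(n-1)za$. So $N\cap\ker\Phi=0$ and $L=N\oplus\ker\Phi$.

By Lemma \ref{Whom}, $N\cong W\otimes A$ is a subalgebra, with $[Xa,Yb]=[X,Y]\,ab$ for a supercommutative product on $A$. It contains all root spaces, so $N=L$. The Jacobi identity for $\partial_1a$, $\xi_1\partial_2b$, $\xi_2\partial_3c$ gives $(ab)c=a(bc)$. Finally, $\iota(X)=X\otimes1$ for some element $1\in A$, which is then a unit.
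\end{proof}

\section{$S(n)$- and $\widetilde S(n)$-graded Lie superalgebras}

Here $\frg$ is $S(n)$ or $\widetilde S(n)$, with $n\ge4$. We begin with the models.

A \emph{Lie--Rinehart superalgebra} consists of a unital, associative, supercommutative superalgebra $A\ne0$, a Lie superalgebra $D$ which is a unital $A$-module, and an $A$-linear Lie homomorphism $D\to\Der A$, such that $[d,ae]=a[d,e]+d(a)e$. A \emph{divergence} is an even linear map $\delta:D\to A$ with
\begin{equation}\label{divax}
\delta(ad)=a\delta(d)+d(a),\qquad \delta[d,e]=d(\delta e)-e(\delta d).
\end{equation}

For the moment, let $A$ and $D$ be any superspaces with even bilinear operations $ab$, $ad$, $d(a)$, $[d,e]$. Assume only that the first is supercommutative and the last superanticommutative. On $E=(W\otimes A)\oplus(\La\otimes D)$ define a $\frg$-invariant, superanticommutative bracket by
\begin{equation}\label{Ebr}
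\begin{gathered}
{}[Xa,Yb]=[X,Y]\otimes ab,\qquad [fd,ge]=fg\otimes[d,e],\\
[Xa,fd]=X(f)\otimes ad-(-1)^{|X||f|}fX\otimes d(a).
\end{gathered}
\end{equation}
From now on we also leave the signs coming from $X,Y,f,g$ to the sign rule. For $J(x,y,z)=[x,[y,z]]-[[x,y],z]-[y,[x,z]]$, expansion gives
\begin{equation}\label{J1}
\begin{split}
J(Xa,Yb,fd)={}&XY(f)\otimes\bigl(a(bd)-(ab)d\bigr)-YX(f)\otimes\bigl(b(ad)-(ab)d\bigr)\\
&+X(f)Y\otimes\bigl((ad)(b)-a\,d(b)\bigr)\\
&-Y(f)X\otimes\bigl((bd)(a)-b\,d(a)\bigr)\\
&+f[X,Y]\otimes\bigl(d(ab)-a\,d(b)-b\,d(a)\bigr),
\end{split}
\end{equation}
\begin{equation}\label{J2}
\begin{split}
J(Xa,fd,ge)={}&X(f)g\otimes\bigl(a[d,e]-[ad,e]-e(a)d\bigr)\\
&+fX(g)\otimes\bigl(a[d,e]-[d,ae]+d(a)e\bigr)\\
&-fgX\otimes\bigl([d,e](a)-d(e(a))+e(d(a))\bigr).
\end{split}
\end{equation}

Given an even linear map $\delta:D\to A$, define a $\frg$-map
\[
\Div:E\to\La\otimes A,\qquad \Div(Xa+fd)=\dv X\otimes a+f\otimes\delta(d),
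\]
and let $\cS$ be its kernel. Let $E$ act on $\La\otimes A$ by $(Xa)(gb)=X(g)\otimes ab$ and $(fd)(gb)=fg\otimes d(b)$. Then $\Gamma(x,y)=\Div[x,y]-x\Div y+y\Div x$ vanishes for $x,y\in W\otimes A$, and
\begin{equation}\label{Gamma}
\begin{split}
\Gamma(Xa,fd)&=X(f)\otimes\bigl(\delta(ad)-a\delta(d)-d(a)\bigr),\\
\Gamma(fd,ge)&=fg\otimes\bigl(\delta[d,e]-d(\delta e)+e(\delta d)\bigr).
\end{split}
\end{equation}
Let $\int$ be the functional on $\La$ with kernel $\La^\circ$ and $\int\Theta=1$. Define $\tau:E\to D$ by $\tau(Xa+fd)=(\int f)d$, and put $\cS^\circ=\cS\cap\ker\tau$. This submodule contains the root spaces of $\cS$, and there is an exact sequence
\begin{equation}\label{seq}
0\to\frg\otimes A\to\cS^\circ\to\La^\circ\otimes D\to0.
\end{equation}
For a weight vector $f\in\La^\circ$, we write $\widetilde{fd}$ for a preimage of $fd$ of the same weight.

Now suppose that $(A,D)$ is a Lie--Rinehart superalgebra with divergence $\delta$. By \eqref{J1}--\eqref{Gamma}, $E$ is a Lie superalgebra and $\cS$ is a subalgebra. Let $Q$ be the quotient of $D\wedge_AD$, with parity shifted by $n$, by the $\F$-span of the elements
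\[
\rho(d,e,c)=\sum_{\text{cyclic}}\bigl([d,e]\wedge c+\delta(d)\,e\wedge c\bigr).
\]
By \eqref{divax}, the map $\bd(d\wedge e)=[d,e]+\delta(d)e-\delta(e)d$ is well defined on $D\wedge_AD$. Define $\omega(Xa+fd,Yb+ge)=(\int fg)\,d\wedge e$. For an element $\sum X_ia_i+\sum f_jd_j$ of $\cS$, the equality $\int\dv(gX_i)=0$ gives
\[
\textstyle\sum_i\bigl(\int X_i(g)\bigr)a_i=\sum_j\bigl(\int f_jg\bigr)\delta(d_j).
\]
Let $x,y,z\in\cS$ have components $\sum fd$, $\sum ge$, $\sum kc$ in $\La\otimes D$. Substituting the last formula in \eqref{Ebr}, we obtain
\begin{equation}\label{cocycle}
\tau[x,y]=\bd\,\omega(x,y),\qquad
\sum_{\text{cyclic}}\omega([x,y],z)=\sum\Bigl(\int fgk\Bigr)\rho(d,e,c).
\end{equation}
Thus $\bd$ factors through $Q$, and $\omega$ is a $2$-cocycle with values in $Q$. Set
\[
\widehat\cS(A,D,\delta)=\{(x,q)\in\cS\oplus Q\mid\tau x=\bd q\},\qquad
[(x,q),(y,q')]=([x,y],\omega(x,y)).
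\]
This Lie superalgebra contains $\cS^\circ$, and the quotient space is $Q$.

To show that there are no other examples, we analyze the category $\cC$. Its objects are unions of finite-dimensional submodules. This follows from the Poincar\'e--Birkhoff--Witt theorem, because $\frg$ is spanned by $\frh$ and root vectors. The spaces $\La^1,\dots,\La^{n-1}$ are linked by $\frg_{\pm1}$, so $\La$ has just one nontrivial composition factor $P$. It is $\La^\circ/\F$ if $t=0$ and $\La^\circ$ if $t=1$.

\begin{lemma}\label{simples}
A morphism from $M\in\cC$ to $\Omega^1$ takes values in $\mathrm d\La$. The simple objects of $\cC$ are $\F$, $P$ and $\frg$.
\end{lemma}

\begin{proof}
By \eqref{frob}, a nonzero submodule of $\Omega^2$ has the weight $2\ep_1\notin\Delta$. This proves the first assertion.

Let $v\in M_\lambda$ with $\lambda\notin\{0,\pm\ep_1,\dots,\pm\ep_n\}$. Choose distinct $i,j,k$ with $\lambda_i$ minimal, $\lambda_j$ maximal and $\lambda_k>\lambda_i$. By \eqref{Sroots}, $\lambda+\ep_i+\ep_j-\ep_k$ is not a weight of $M$. So $X=\xi_i\xi_j\partial_k$ kills $v$. Since $[(1-t\Theta)\partial_j,X]=-\xi_i\partial_k$, we get $(\xi_i\partial_k)v\in\frg_+M$. But $\lambda_i<\lambda_k$, so $\xi_i\partial_k$ is injective on the $\lambda$-weight space of $M/\frg_+M$. Hence $v\in\frg_+M$. It follows that $M/\frg_+M$ is a sum of copies of $\F$, $V$ and $V^*$.

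If $M$ is simple, then it is finite-dimensional. The weight vectors of $\frg_+$ form a weakly closed set of nilpotent operators, so $M\ne\frg_+M$ by the Engel--Jacobson theorem. Thus $M$ embeds in $\La$, $\La/\F$ or $W$. Since $W/\frg\cong\La^\circ$, the lemma follows.
\end{proof}

Put $\cA(M)=\Hom_\frs(V^*,M/\frg_+M)$ and $\cD(M)=\Hom_\frs(V,M/\frg_+M)$. On simple objects, the only nonzero values are $\cA(\frg)=\F=\cD(P)$. Everything that follows rests on the next lemma.

\begin{lemma}\label{exact}
The functors $\cA$ and $\cD$ are exact on $\cC$, and $\cD(M)=\Hom_\frs(V,M)$.
\end{lemma}

\begin{proof}
By the long exact homology sequence and passage to direct limits, exactness follows if $V^*$ and $V$ do not occur in $H_1(\frg_+,M)$ for simple $M$. As $\frg_1$ generates $\frg_+$, every cycle is homologous to one in $\frg_1\otimes M$.

An irreducible module $R$ occurs in $\frg_1\otimes R'$ as often as the irreducible module $R'$ occurs in $R\otimes\frg_1^*$. The highest weight of $\frg_1^*$ is $(1,0,\dots,0,-1,-1)$. By Pieri's rule, the highest weights in $R\otimes\frg_1^*$ are
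\begin{align*}
R=V^*&:\ (0,\dots,0,-1,-1),\ (1,0,\dots,0,-1,-1,-1),\ (1,0,\dots,0,-1,-2);\\
R=V&:\ (1,0,\dots,0,-1),\ (1,1,0,\dots,0,-1,-1),\ (2,0,\dots,0,-1,-1).
\end{align*}
In each row, only the first weight is allowed by \eqref{Sroots}.

For $R=V^*$ this leaves $M=P$ and one copy of $V^*$ in $\frg_1\otimes\La^{n-2}$. That copy maps onto $\La^{n-1}$, so it contains no nonzero cycle.

For $R=V$ it leaves $M=\frg$ and one copy of $V$ in $\frg_1\otimes\frg_0$. This is the only copy among the chains $(\frg_1\otimes\frg_0)\oplus(\frg_2\otimes\frg_{-1})$ of degree one, since $\frg_2$ does not occur in $V\otimes V$. Define an $\frs$-map $\varphi$ from these chains to $V$ by $\varphi(X\otimes\xi_i\partial_j)=\partial_jX(\xi_i)$, and by zero on the second summand. Take $X=\xi_1\xi_2\partial_3$ and $X'=\xi_3\xi_4\partial_2$. The boundary of $(X\wedge X')\otimes(1-t\Theta)\partial_4$ is
\[
\pm X\otimes\xi_3\partial_2\pm[X,X']\otimes(1-t\Theta)\partial_4,
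\]
on which $\varphi$ takes the value $\pm\xi_1$. So this copy of $V$ consists of boundaries.

Finally, $\Hom_\frs(V,M)\to\cD(M)$ is a morphism of exact functors which commute with direct limits, and it is bijective on simple objects.
\end{proof}

\begin{lemma}\label{section}
The module $\cS^\circ$ is generated by its root spaces. Every morphism $N\to\cS^\circ$ in $\cC$ which is bijective on root spaces has a section.
\end{lemma}

\begin{proof}
Since $\frg^\frs=0$, we have $\frg N^\frs\subseteq N^\sharp$. So $N'=N^\sharp+\frg N^\sharp$ is a submodule. Its $\frs$-invariants come from those of $\frg_k\otimes N^\sharp$ with $k\ne0$. For $k\ge1$ there are none, as $\frg_k^*$ has weights outside $\Delta\cup\{0\}$.

By \eqref{seq}, the $V$-isotypic component of $N$ is $\La^1\otimes D$. Let $v_i(d)$ be its element corresponding to $\xi_id$. Then $(N')^\frs$ consists of the elements $\sum_i((1-t\Theta)\partial_i).v_i(d)$. Such an element maps to $n(1-t\Theta)d$ in $\La^\circ\otimes D$. Hence $(N')^\frs\to(\cS^\circ)^\frs$ is bijective, and so is $N'\to\cS^\circ$. The first assertion is the case $N=\cS^\circ$.
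\end{proof}

\begin{lemma}\label{Shom}
The spaces of $\frg$-invariant bilinear maps are spanned by the entries of the following table:
\[
\begin{array}{c|ccc}
&\text{to }W&\text{to }\La/\F&\text{to }\F\\ \hline
(X,Y)\in\frg\times\frg&[X,Y]&0&0\\
(X,f)\in\frg\times\La^\circ&fX&X(f)&0\\
(f,g)\in\La^\circ\times\La^\circ&0&fg&\int fg
\end{array}
\]
\end{lemma}

\begin{proof}
The simple module $\frg^*$ is not in $\cC$, which gives the zeros in the last column. The module $\La^\circ$ is generated by $\La^1$, which pairs only with $\La^{n-1}$. This gives the last entry.

For the other columns, embed $\La/\F$ in $\Omega^1$ and use \eqref{frob}. We must bound the space of $(\frg_0\oplus\frg_+)$-invariant maps $\beta$ to $V^*$ or $V$. Such a map is known once it is known for first arguments in a set of $\frg_+$-generators.

In the first two rows we take these generators in $\frg_{-1}\cong V^*$. The second argument then contributes only through constituents of $V\otimes V^*$ (for the target $V^*$) or of $V\otimes V$ (for the target $V$). In $\frg$ we find $\frg_0$ and nothing, respectively. In $\La^\circ$ we find the trivial summand and $\La^2$, respectively. These are the required bounds.

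In the last row the generators are $u=1-t\Theta$ and $\La^1$. Consider the target $V^*$. We have $\beta(u,\La^{n-1})=0$, since $\frg_+u=0$ and $\La^{n-1}\subseteq\frg_+\La^\circ$. The only other possibility is a multiple of the exterior product on $\La^1\times\La^{n-2}$. It vanishes because $\xi_2\xi_3\partial_n$ kills $\xi_1$ and sends $\xi_n\xi_4\cdots\xi_{n-1}$ to $\xi_2\cdots\xi_{n-1}$. For the target $V$, only $\beta(u,\La^1)$ and $\beta(\La^1,u)$ matter. So the maps to $\Omega^1$ are spanned by $f\,\mathrm dg$ and $g\,\mathrm df$. Among these, only the multiples of $\mathrm d(fg)$ take closed values.
\end{proof}

Now let $L$ be $\Delta$-graded. Put $A=\cA(L)$ and $D=\cD(L)$, and let
\[
\pi:E\to\overline E=(W\otimes A)\oplus\bigl((\La/\F)\otimes D\bigr)
\]
be the natural map. By \eqref{frob} and Lemma \ref{simples}, the projections of $L/\frg_+L$ onto $V^*\otimes A$ and $V\otimes D$ give a $\frg$-map $\Phi:L\to\overline E$.

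\begin{lemma}\label{Psi}
The kernel of $\Phi$ is a trivial module. There are an even linear map $\delta:D\to A$ and a $\frg$-map $\Psi:\cS^\circ\to L$, bijective on root spaces, such that $\Phi\Psi=\pi$.
\end{lemma}

\begin{proof}
By construction, $\cA(\Phi)$ and $\cD(\Phi)$ are injective. By exactness, $\cA$ and $\cD$ vanish on all subquotients of $\ker\Phi$. So $\ker\Phi$ has no nonzero weights.

Next, $\cA(\overline E)=A$ and $\cA(\Phi)$ is onto. Hence $\overline E/\Phi(L)$ has no subquotient $\frg$, and $\frg\otimes A\subseteq\Phi(L)$. The module
\[
\overline E/(\frg\otimes A)\cong(\La^\circ\otimes A)\oplus\bigl((\La/\F)\otimes D\bigr)
\]
has $V$-isotypic component $\La^1\otimes(A\oplus D)$. By the last part of Lemma \ref{exact}, the image of $L$ meets this component in the graph of a map $-\delta:D\to A$. The same is true of the image of $\cS^\circ$, formed with this $\delta$. So the sum of the two images, modulo their intersection, has no subquotient $P$ and is a trivial module.

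Thus $\Phi(L)$ and $\pi(\cS^\circ)$ have the same root spaces. Both projections of $\{(l,x)\in L\oplus\cS^\circ\mid\Phi l=\pi x\}$ are therefore bijective on root spaces, and Lemma \ref{section} provides $\Psi$.
\end{proof}

\begin{lemma}\label{LR}
The pair $(A,D)$ is a Lie--Rinehart superalgebra with divergence $\delta$, in such a way that
\begin{equation}\label{hom}
[x,y]\in\cS^\circ\quad\text{and}\quad\Psi[x,y]=[\Psi x,\Psi y]
\end{equation}
for all weight vectors $x,y\in\cS^\circ$ whose weights have nonzero sum.
\end{lemma}

\begin{proof}
Apply Lemma \ref{Shom} to the invariant map $\Phi[\Psi x,\Psi y]$, using \eqref{seq}. Its restriction to $\frg\otimes A$ is $[X,Y]ab$ for a supercommutative product on $A$. Subtract the corresponding term of \eqref{Ebr}, which is defined on all of $E$. On $(\frg\otimes A)\times\cS^\circ$, the difference factors through $(\frg\otimes A)\times(\La^\circ\otimes D)$, and so defines operations $ad$ and $d(a)$. After these terms are subtracted too, the remainder factors through $\La^\circ\otimes D$ in both arguments and defines $[d,e]$. Hence
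\[
\Phi[\Psi x,\Psi y]=\pi[x,y]\qquad(x,y\in\cS^\circ),
\]
which implies \eqref{hom}.

By \eqref{frob}, $\Phi\iota(X)=X\otimes1$ for some nonzero even $1\in A$. Since $\ker\Phi$ is a trivial module, $\iota(X)=\Psi(X\otimes1)$. So $\pi[X\otimes1,y]=\pi(X.y)$, which gives $1b=b$, $1d=d$ and $d(1)=0$.

By \eqref{hom}, $J$ vanishes on three weight vectors of $\cS^\circ$ whenever the sums of two and of all three weights are nonzero. We use four such triples, in the following order.
\begin{enumerate}
\item The triple $\xi_1\partial_2a$, $\xi_2\partial_3b$, $\xi_3\partial_4c$ shows that $A$ is associative. So $J$ vanishes on $W\otimes A$.
\item The triple $\xi_1\partial_2a$, $\xi_2\partial_3b$, $\widetilde{\xi_3d}$ now shows that \eqref{J1} vanishes for these $X,Y,f$. Its nonzero coefficients $\xi_1$, $\xi_2\xi_1\partial_2$, $\xi_3\xi_1\partial_3$ are independent. So $D$ is an $A$-module with an $A$-linear map to $\Der A$, and \eqref{J1} vanishes identically.
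\item The triple $\xi_1\partial_2a$, $\widetilde{\xi_3d}$, $\widetilde{\xi_2e}$ and \eqref{J2} then give $[d,ae]=a[d,e]+d(a)e$ and $[d,e](a)=d(e(a))-e(d(a))$. So \eqref{J2} vanishes identically.
\item The triple $\widetilde{\xi_1d}$, $\widetilde{\xi_2e}$, $\widetilde{\xi_3c}$ then gives the Jacobi identity in $D$.
\end{enumerate}
Finally, \eqref{hom} shows that $\Gamma$ vanishes on $(\xi_1\partial_2a,\widetilde{\xi_2d})$ and on $(\widetilde{\xi_1d},\widetilde{\xi_2e})$. By \eqref{Gamma}, these two pairs give in turn the two identities \eqref{divax}.
\end{proof}

\begin{theorem}\label{thS}
Let $\Delta$ be the root system of $S(n)$ or $\widetilde S(n)$, $n\ge4$. For every Lie--Rinehart superalgebra $(A,D)$ with a divergence $\delta$, the Lie superalgebra $\widehat\cS(A,D,\delta)$ is $\Delta$-graded and centrally closed. The $\Delta$-graded Lie superalgebras are exactly the quotients of these superalgebras by central ideals.
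\end{theorem}

\begin{proof}
Conditions (1) and (2) of Definition \ref{def} hold for $\widehat\cS=\widehat\cS(A,D,\delta)$. The subalgebra generated by the root spaces contains $\cS^\circ$ by Lemma \ref{section}. It maps onto $Q$, because $\omega(\widetilde{\xi_1d},\widetilde{\xi_2\cdots\xi_ne})=d\wedge e$. This gives (3). By Lemmas \ref{LR} and \ref{compare}, every $\Delta$-graded $L$ is centrally isogenous to some $\widehat\cS$. It remains to prove that $\widehat\cS$ is centrally closed.

Let $G\to\widehat\cS$ be the universal central extension. It is $\Delta$-graded, and by Lemma \ref{section} the inclusion of $\cS^\circ$ lifts to a $\frg$-map $\sigma:\cS^\circ\to G$. The quotient $G/\sigma\cS^\circ$ is a trivial module, spanned by the classes of the elements $[\sigma x,\sigma y]$. By the last column of Lemma \ref{Shom}, these classes are given by the formula for $\omega$, with $d\wedge e$ replaced by a skew bilinear map $\gamma(d,e)$.

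For root vectors whose weights have nonzero sum, $[\sigma x,\sigma y]=\sigma[x,y]$. The Jacobi identity for the images of $\xi_1\partial_2a$, $\widetilde{\xi_2d}$, $\widetilde{\xi_2\cdots\xi_ne}$ therefore gives $\gamma(ad,e)=\gamma(d,ae)$. So $\gamma$ is defined on $D\wedge_AD$. By \eqref{cocycle}, the Jacobi identity for the images of $\widetilde{\xi_1d}$, $\widetilde{\xi_2e}$, $\widetilde{\xi_3\cdots\xi_nc}$ shows that $\gamma$ kills $\rho(d,e,c)$. Hence $\gamma$ induces a surjection $Q\to G/\sigma\cS^\circ$. Its composite with $G/\sigma\cS^\circ\to\widehat\cS/\cS^\circ=Q$ is the identity. Therefore $G\to\widehat\cS$ is bijective.
\end{proof}

\begin{remark}
The kernel of $\widehat\cS\to\cS$ is the kernel of $\bd$ on $Q$. This is the second Lie--Rinehart homology of $D$ with coefficients in the right module $A$ defined by $\delta$ (see \cite{H}). The cocycle $\omega$ is an algebraic counterpart of the Lichnerowicz cocycles on divergence-free vector fields (see \cite{R}).
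\end{remark}

\section{$H(n)$-graded Lie superalgebras}

Finally let $\frg=H(n)$, $n\ge5$, so that $\hg=\La^{<n}$. We write $z$ for its central element $1$.

A \emph{contact superalgebra} is a unital, associative, supercommutative superalgebra $A\ne0$ with a Lie superbracket such that
\begin{equation}\label{leib}
\{a,bc\}=\{a,b\}c+b\{a,c\}+a'bc,\qquad\text{where }a'=\{1,a\}.
\end{equation}
Put $\langle a,b\rangle_{k,l}=\{a,b\}-\frac k2ab'+\frac l2a'b$. As in \cite[Prop.~1.1]{MZZ}, $K(A)=\La\otimes A$ is a Lie superalgebra under
\begin{equation}\label{Kbr}
[fa,gb]=\{f,g\}\otimes ab+fg\otimes\langle a,b\rangle_{k,l}\qquad(f\in\La^k,\ g\in\La^l).
\end{equation}
We will need the standard proof by Poissonization. On $A[s^{\pm1/2}]$ define
\begin{equation}\label{pois}
\{s^ia,s^jb\}=s^{i+j-1}\bigl(\{a,b\}+(i-1)ab'-(j-1)a'b\bigr).
\end{equation}
By \eqref{leib} this is a biderivation, so its Jacobiator is a derivation in each argument. Hence the Jacobi identity holds everywhere as soon as it holds on $sA$, or on $s^{1/2}A$. On $sA$ it is the Jacobi identity of $A$. Now $K(A)$ is the Lie subalgebra $\bigoplus_k\La^k\otimes s^{1-k/2}A$ of a tensor product of Poisson superalgebras.

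Let $K^{\mathrm c}(A)$ be the subalgebra generated by the root spaces of $K(A)$. It contains $\hg\otimes1$ and is $\Delta$-graded.

The action of $\hg$ on $K(A)$ is
\begin{equation}\label{act}
f.(gb)=\{f,g\}\otimes b+(1-\tfrac k2)fg\otimes b'\qquad(f\in\La^k).
\end{equation}
Suppose that $A$ is merely a superspace with an even operator $'$, and with two even bilinear operations $ab$, $\{a,b\}$ (possibly zero) of which $'$ is a derivation. Then \eqref{act} is still an action, and \eqref{Kbr} is still $\hg$-invariant. To see this, take three copies of $A$ and form $\F1\oplus A_1\oplus A_2\oplus A_3$. Put $\{1,a\}=a'$. Let the two operations map $A_1\times A_2$ to $A_3$, extend them symmetrically and skewly, and let them vanish otherwise on the $A_i$. The result is a contact superalgebra, and both claims are cases of the Jacobi identity for \eqref{Kbr}.

For $M\in\cC$, let $M^i$ be the $i$-eigenspace of $h_1$, and let $M^{i,j}$ be the $(i,j)$-eigenspace of $(h_1,h_2)$. Every root is Weyl conjugate to one with first coordinate $1$. So $M^1=0$ implies that $M$ is a trivial module. Let $V'$ and $V''$ be the orthogonal complements of $\{p_1,q_1\}$ and $\{p_1,q_1,p_2,q_2\}$, with Grassmann algebras $\La'$ and $\La''$. Then $K(A)^1=\La'p_1\otimes A$. For $f\in\La'$, the element $fh_1$ acts on this space as multiplication by $f$.

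\begin{lemma}\label{top}
For each $M\in\cC$ there is a superspace $A$ with an even operator $'$ such that $M^1\cong K(A)^1$ as $\hg^0$-modules. In particular, $M$ is a trivial module if $M^{1,1}=0$.
\end{lemma}

\begin{proof}
For $v\in V'$, let $\mu(v)$ be the action of $vh_1$ on $M^1$, and let $\kappa(v)$ be the action of $v$ minus $\frac12z\mu(v)$. Then
\[
[\mu(v),\mu(u)]=0=[\kappa(v),\kappa(u)],\qquad[\kappa(v),\mu(u)]=\{v,u\}.
\]
These relations present the algebra $\End\La'$. So $M^1=\La'p_1\otimes A$, where $p_1\otimes A$ is the common kernel of the $\kappa(v)$. The element $z$ acts through an operator $'$ on $A$. For $x\in\hg^0$, let $\eta(x)$ be the difference between the given action and \eqref{act}. It vanishes on $z$, $h_1$, $V'$ and $V'h_1$. Consequently, if $\eta$ vanishes on $\{V',x\}$ and $\{V'h_1,x\}$, then $\eta(x)\in1\otimes\End A$.

This applies to $x\in\mathfrak{so}(V')$, so $\eta$ defines a representation of $\mathfrak{so}(V')$ on $A$. For $i\ge2$, the element $h_i$ has both eigenvalues $\pm1$ on $\La'$ and only the eigenvalues $0,\pm1$ on $M^1$. Hence $\eta(h_i)=0$. So $\eta$ vanishes on the semisimple algebra $\mathfrak{so}(V')$, and is equivariant for it.

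Now let $0<k<n-2$. By induction on $k$, $\eta$ maps $(\La')^k$ and $(\La')^kh_1$ into $1\otimes\End A$. These $\mathfrak{so}(V')$-modules have no trivial quotient, so $\eta$ vanishes on them.

There remains the element $h_2\theta$, where $\theta$ spans the top degree of $\La''$. We know that $\eta(h_2\theta)\in1\otimes\End A$. Both $p_1q_2$ and $q_1p_2\theta$ annihilate the $(1,1)$-eigenspace of any module in $\cC$. So does their bracket $(h_2-h_1)\theta$. Since $\eta(h_1\theta)=0$, the operator $\eta(h_2\theta)$ vanishes on $p_1p_2\otimes A$, and hence everywhere.
\end{proof}

Let $L$ be $\Delta$-graded. Take $A$ from Lemma \ref{top} and put $K=K(A)$. Let $N\subseteq L\oplus K$ be the submodule generated by the graph of the isomorphism $K^1\cong L^1$. Then $N^1$ is that graph, and $N=U(\hg^{-1})N^1$. The kernels and cokernels of the two projections of $N$ have zero $1$-eigenspace, so they are trivial modules. Thus $N^\sharp$ is the graph of a bijection $\psi:K^\sharp\to L^\sharp$.

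For $x\in K^{1,0}$ and $y\in K^{0,1}$, put $B(x,y)=\psi^{-1}[\psi x,\psi y]$. This lies in $K^{1,1}=\La''p_1p_2\otimes A$. Let $\ev:K^{1,1}\to A$ take the coefficient of $p_1p_2$, and define
\begin{equation}\label{ops}
ab=\ev B(h_2p_1a,p_2b),\qquad \{a,b\}=\ev B(p_1a,p_2b)+\tfrac12ab'-\tfrac12a'b.
\end{equation}
As $z$ acts on $L$ by a derivation, $'$ is a derivation of both operations. So \eqref{Kbr} defines a $\hg$-invariant bracket on $K$.

\begin{lemma}\label{Hhom}
If $x,y\in K^\sharp$ are weight vectors whose weights have nonzero sum, then $\psi[x,y]=[\psi x,\psi y]$.
\end{lemma}

\begin{proof}
First let $x\in K^{1,0}$ and $y\in K^{0,1}$. Put $\beta(x,y)=B(x,y)-[x,y]$ and $\varphi=\ev\circ\beta$. By \eqref{ops}, $\varphi$ vanishes on $(h_2p_1a,p_2b)$ and on $(p_1a,p_2b)$. For $v\in V''$, the elements $h_1h_2$, $vh_1$ and $vh_2$ belong to $\hg$, and they map $K^{1,1}$ into $\ker\ev$. The invariance of $\beta$ under them reads
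\begin{gather*}
\varphi(h_2x,y)=-\varphi(x,h_1y),\\
\varphi(vx,y)=\pm\varphi(x,(vh_1).y),\qquad \varphi(x,vy)=\pm\varphi((vh_2).x,y),
\end{gather*}
where juxtaposition is multiplication in $\La$. Here $(vh_1).y\in h_1K^{0,1}$ and $(vh_2).x\in h_2K^{1,0}$, while $(vh_2).(h_2x)=0$.

The first relation gives $\varphi(h_2x,h_1y)=0$. The other two then give $\varphi(vh_2x,y)=0=\varphi(h_2x,vy)$. Thus $\varphi(h_2x,y)=0$ for all $x,y$, and so $\varphi(x,h_1y)=0$ as well. Using the last two relations again, we get $\varphi(vx,y)=0=\varphi(x,vy)$. So $\varphi=0$. The values of $\beta$ span a subspace of $\ker\ev$ which is stable under the partial derivatives $\kappa(v)$, $v\in V''$. Hence $\beta=0$.

Now consider the $\hg$-map
\[
\chi:N\otimes N\to(L\oplus K)/N,\qquad \chi\bigl((l,x),(m,y)\bigr)=([l,m],[x,y])+N.
\]
We have shown that it vanishes on $N^{1,0}\otimes N^{0,1}$. By the reflection in $\ep_1-\ep_2$, it also vanishes on $N^{0,1}\otimes N^{1,0}$.

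We have $N^0=\hg^{-1}N^1$. Also $\hg^{-1,-1}=[\hg^{-1,0},\hg^{0,-1}]$, since $\{fq_1h_2,q_2\}=-fq_1q_2$ for $f\in\La''$. So $N^{0,0}$ is spanned by elements $u.y$ with $u\in\hg^{-i,-j}$ and $y\in N^{i,j}$, where $(i,j)$ is $(1,0)$, $(0,1)$ or $(1,-1)$. Let $x\in N^{1,1}$. Then $\chi(x,y)=0$, because neither $h_1$ nor $h_2$ has the eigenvalue $2$. Hence $\chi(x,u.y)=\pm\chi(u.x,y)$. This is zero, as $u.x$ lies in $N^{0,1}$, $N^{1,0}$ or $N^{0,2}=0$, respectively. The same argument applies to $N^{0,0}\otimes N^{1,1}$.

So the image of $\chi$ has zero $(1,1)$-eigenspace. By Lemma \ref{top} it has no nonzero weights, which is the assertion.
\end{proof}

\begin{theorem}\label{thH}
For $n\ge5$, a Lie superalgebra is $H(n)$-graded if and only if it is centrally isogenous to $K^{\mathrm c}(A)$ for a contact superalgebra $A$.
\end{theorem}

\begin{proof}
By Lemmas \ref{compare} and \ref{Hhom} and the end of Section 2, it suffices to show that \eqref{ops} makes $A$ a contact superalgebra.

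The element $\iota(p_1)$ is killed by $z$ and by all the $\kappa(v)$. So it equals $\psi(p_1\otimes1)$ for a nonzero even $1\in A$ with $1'=0$. The map $f\mapsto(\iota f,f\otimes1)$ is a $\hg$-map which sends the generator $p_1$ of $\hg$ into $N$. Hence $\psi(f\otimes1)=\iota f$ for $f\in\hg^\sharp$. Now \eqref{act} and \eqref{ops} give $1b=b$ and $\{1,b\}=b'$.

Apply Lemma \ref{Hhom} to the two pairs in \eqref{ops}, taken in both orders. This shows that the product is supercommutative and the bracket superanticommutative. The same lemma shows that the Jacobi identity holds in $K$ for the triple $fc$, $p_1a$, $p_2b$, where $f$ is $h_1h_2$, or $h_1$, or a weight vector $v\in V''$. All these elements lie in $K^\sharp$, because $n\ge5$.

For $f=h_1h_2$ the identity reads $(ca)b=a(cb)$, so $A$ is associative. For $f=h_1$ it reads
\[
\langle ca,b\rangle_{1,1}=c\langle a,b\rangle_{1,1}+a\langle c,b\rangle_{2,1}.
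\]
This simplifies to $\{ca,b\}=c\{a,b\}+a\{c,b\}-acb'$, which is \eqref{leib}. For $f=v$ it is the Jacobi identity for \eqref{pois} on $s^{1/2}A$. As noted after \eqref{pois}, this implies the Jacobi identity in $A$.
\end{proof}

\begin{remark}
In all three theorems the coordinates are constructed canonically from the pair $(L,\iota)$. They are unchanged by passage to a central quotient, and for the models one recovers the original data. So they are unique up to isomorphism.
\end{remark}

\begin{thebibliography}{MZZ}

\bibitem[BE1]{BE1} G. Benkart and A. Elduque, \emph{Lie superalgebras graded by the root systems $C(n)$, $D(m,n)$, $D(2,1;\alpha)$, $F(4)$, $G(3)$}, Canad. Math. Bull. \textbf{45} (2002), 509--524.

\bibitem[BE2]{BE2} G. Benkart and A. Elduque, \emph{Lie superalgebras graded by the root system $B(m,n)$}, Selecta Math. (N.S.) \textbf{9} (2003), 313--360.

\bibitem[BE3]{BE3} G. Benkart and A. Elduque, \emph{Lie superalgebras graded by the root system $A(m,n)$}, J. Lie Theory \textbf{13} (2003), 387--400.

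\bibitem[BEM]{BEM} G. Benkart, A. Elduque and C. Mart\'{\i}nez, \emph{$A(n,n)$-graded Lie superalgebras}, J. Reine Angew. Math. \textbf{573} (2004), 139--156.

\bibitem[BZ]{BZ} G. Benkart and E. Zelmanov, \emph{Lie algebras graded by finite root systems and intersection matrix algebras}, Invent. Math. \textbf{126} (1996), 1--45.

\bibitem[BM]{BM} S. Berman and R. V. Moody, \emph{Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy}, Invent. Math. \textbf{108} (1992), 323--347.

\bibitem[BL]{BL} J. Bernstein and D. Leites, \emph{Irreducible representations of finite-dimensional Lie superalgebras of type $W$}, Selecta Math. Soviet. \textbf{3} (1983/84), 63--68.

\bibitem[FS]{FS} O. Folleco Solarte and I. Shestakov, \emph{Irreducible representations of the simple Jordan superalgebra of Grassmann Poisson bracket}, arXiv:1502.07892.

\bibitem[FL]{FL} D. B. Fuks and D. A. Leites, \emph{Cohomology of Lie superalgebras}, C. R. Acad. Bulgare Sci. \textbf{37} (1984), 1595--1596.

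\bibitem[H]{H} J. Huebschmann, \emph{Lie--Rinehart algebras, Gerstenhaber algebras and Batalin--Vilkovisky algebras}, Ann. Inst. Fourier \textbf{48} (1998), 425--440.

\bibitem[K]{K} V. G. Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[KS]{KS} I. Kashuba and V. Serganova, \emph{Representations of simple Jordan superalgebras}, arXiv:1906.12079.

\bibitem[MZ]{MZ} C. Mart\'{\i}nez and E. Zelmanov, \emph{Lie superalgebras graded by $P(n)$ and $Q(n)$}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 8130--8137.

\bibitem[MZZ]{MZZ} C. Mart\'{\i}nez, E. Zelmanov and Z. Zhang, \emph{Superconformal algebras over arbitrary rings of coefficients}, arXiv:2607.10821.

\bibitem[N]{N} E. Neher, \emph{Lie algebras graded by $3$-graded root systems and Jordan pairs covered by grids}, Amer. J. Math. \textbf{118} (1996), 439--491.

\bibitem[R]{R} C. Roger, \emph{Extensions centrales d'alg\`ebres et de groupes de Lie de dimension infinie, alg\`ebre de Virasoro et g\'en\'eralisations}, Rep. Math. Phys. \textbf{35} (1995), 225--266.

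\bibitem[SU]{SU} I. Shestakov and U. Umirbaev, \emph{Representations of the Grassmann Poisson superalgebras}, arXiv:2512.00585.

\bibitem[Y]{Y} M. Yousofzadeh, \emph{Root graded Lie superalgebras}, J. Lie Theory \textbf{26} (2016), 731--765.

\end{thebibliography}

\end{document}
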